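# Impurity spectroscopy of thermal Bose gases: Exact signatures of phase coherence below the BKT and BEC transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an open question whether an impurity that couples only to the local density can sense the phase coherence of a superfluid. Classical-field simulations have revealed spectral signatures of vortices, but no sensitivity to quasi-long-range order. We prove that such sensitivity exists, in the full quantum theory and at any interaction strength, when the impurity has the mass and the interactions of a bath atom. In a two-dimensional lattice gas whose coherence decays as $r^{-\alpha}$, the injection spectrum measured with resolution $\Delta$ reaches at least a constant times $\Delta^{\alpha-1}$ at the chemical potential. It therefore diverges throughout the Berezinskii-Kosterlitz-Thouless (BKT) phase. For a heavy impurity in the phase-only model, with an integer ratio of couplings, the spectrum equals a coherence spectrum of the bath exactly. In three dimensions, Bose-Einstein condensation (BEC) implies an undamped line at finite temperature, whose weight is at least the condensate fraction.

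---

*Introduction.* The spectrum of a polaron is a widely used probe of its host, both in cold atoms and in two-dimensional semiconductors. For a Bose gas at finite temperature, it has been studied by perturbative, diagrammatic and variational methods [1–3], solved for a static impurity in an ideal gas [4], and measured in a box trap [5]. In two dimensions (2D), the polaron energy has been obtained from the functional renormalization group [6] and, recently, from a $T$-matrix theory with Monte Carlo input [7]. A BKT anomaly was proposed for an impurity in a Fermi superfluid, assuming that the local gap jumps at the transition [8].

The closest work is that of Comaron, Goldman, Imamoglu and Amelio [9]. They asked whether an impurity with short-range density interactions can sense superfluidity. Their stochastic Gross-Pitaevskii simulations show a red-shifted branch, attributed to binding to vortices and density holes. They concluded that this signature is local, and that the spectra do not respond to quasi-long-range order. In three dimensions (3D), they found that the repulsive branch disappears together with the condensate.

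In this Letter, we show that the same observable can respond directly to long-distance coherence, and we relate its singularity to the BKT exponent. We identify two situations in which the impurity can be exchanged for bath atoms at no energy cost. The impurity then inherits the phase coherence of the bath.

Several ingredients are known. An impurity with the mass and interactions of the bath is a magnon, a fact much used in one dimension [10]. Conservation laws bound the non-decaying part of correlation functions [11]. Within the independent-boson approximation, Bruderer and Jaksch related the dephasing of a pinned impurity to temporal phase fluctuations [12]. Our heavy-impurity identity is a non-perturbative counterpart of their relation. Thermal detailed balance has also been combined with Lieb-Robinson bounds before [13]. To our knowledge, the bounds on the impurity spectrum derived here are new.

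We first define the model, then present the 2D and 3D results, and finally discuss their scope. All proofs are in the Supplemental Information.

*Model and methods.* With $\hbar=k_B=1$, we consider bosons $\psi$ and one impurity $\Psi$ in a periodic box of volume $V=L^d$,

$$
H=\int d\mathbf x\Big[\frac{\nabla\psi^\dagger\nabla\psi}{2m}+\frac{\nabla\Psi^\dagger\nabla\Psi}{2M}+\frac{g_{\rm BB}}2\psi^\dagger\psi^\dagger\psi\psi+g_{\rm BI}\,\psi^\dagger\psi\,\Psi^\dagger\Psi\Big].\tag{1}
$$

Contact interactions need a regularization, and we use two.

- In the *lattice model*, the spacing is one and the hoppings are $1/2m$ and $1/2M$. Each site holds at most $n_{\max}$ atoms, the impurity included, where $n_{\max}$ is any fixed positive integer.
- In the *continuum model*, the contact terms are replaced by even, bounded, non-negative potentials of finite range, positive near the origin.

The bath is in the grand-canonical state $\rho$, at inverse temperature $\beta=1/T$ and chemical potential $\mu$. As in Ref. [9], the impurity is injected at zero momentum. The overlap function and its spectral measure $\nu$ are

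$$
S(t)=\langle\Psi_{\mathbf q=0}(t)\,\Psi^\dagger_{\mathbf q=0}\rangle=\int e^{-i\omega t}\,\nu(d\omega).\tag{2}
$$

The spectrum at resolution $\Delta$ is

$$
A_\Delta(\omega)=2\,{\rm Re}\int_0^\infty dt\,e^{(i\omega-\Delta)t}S(t)=\int\frac{2\Delta\;\nu(d\omega')}{(\omega-\omega')^2+\Delta^2}.\tag{3}
$$

If the spectrum consists of naturally broadened lines, $A_\Delta$ stays bounded as $\Delta\to0$.

We call $M=m$, $g_{\rm BI}=g_{\rm BB}$ the *symmetric point*. In the continuum, this means that both pair potentials equal the same function $W$. Spinor gases realize this point without tuning (Sec. S1). On the lattice, we measure the distance from it by

$$
\sigma=(n_{\max}-1)\,|g_{\rm BI}-g_{\rm BB}|+2d\,|M^{-1}-m^{-1}|.\tag{4}
$$

At the symmetric point, converting a boson into the impurity is a symmetry of $H$. The injected state thus overlaps with a state obtained by adding one boson to a region of size $\ell$ and then converting any atom of that region. The weight of this component is set by the coherence over the distance $\ell$. Its energy differs from $\mu$ by an amount of order $1/\ell$. The results below make this picture rigorous.

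*Exact results in 2D.* Let $g_1(\mathbf x)=\langle\psi^\dagger_{0}\psi_{\mathbf x}\rangle$ be the one-body density matrix of the bath alone. Let $\underline g_1(\ell)$ be its minimum over $\ell\le|\mathbf x|\le3\ell$, where lattice distances are taken in the maximum norm.

Our main result concerns the lattice model, in any dimension and at any $T>0$. There are constants $v,a,C>0$, depending only on the bath parameters and not on $L$ or $\Delta$, such that

$$
\boxed{\;A_\Delta(\mu)\ \ge\ \frac{\underline g_1(\ell)-Ce^{-a\ell}}{225\,n_{\max}\,\Delta}\;}\tag{5}
$$

for every $\Delta>0$ with $\Delta\ge\sigma$, and every integer $\ell$ with $v/\Delta\le\ell<L/6$. A spectrum taken with resolution $\Delta$ is therefore bounded from below by the coherence at distance $v/\Delta$. The proof is in Secs. S2–S5.

Suppose that the bath has quasi-long-range order, meaning that $\liminf_{L\to\infty}g_1(\mathbf x)\ge c_0|\mathbf x|^{-\alpha}$ for all large $|\mathbf x|$. Choosing $\ell=\lceil v/\Delta\rceil$ gives constants $c,\Delta_0>0$ such that

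$$
\liminf_{L\to\infty}A_\Delta(\mu)\ \ge\ c\,\Delta^{\alpha-1},\qquad \sigma\le\Delta\le\Delta_0 .\tag{6}
$$

In the BKT phase $\alpha\le1/4$, with equality at the transition [14]. At the symmetric point, the peak thus grows at least as $\Delta^{-3/4}$ up to $T_{\rm BKT}$, however many bound vortex pairs are present. A slower asymptotic growth certifies that the gas is not in the BKT phase.

The same conclusion can be stated in time. Since $A_\Delta\le2\int_0^\infty e^{-\Delta t}|S(t)|\,dt$, the overlap of the infinite system at $\sigma=0$ cannot be $o(t^{-\alpha})$. In particular, it cannot decay exponentially.

For heavy impurities we obtain an equality. Consider the phase-only, or Josephson-array, model that describes the lattice gas at large filling,

$$
H_{\rm B}=\frac{g_{\rm BB}}2\sum_{\mathbf x}n_{\mathbf x}(n_{\mathbf x}-1)-E_J\sum_{\langle\mathbf x\mathbf y\rangle}\cos(\theta_{\mathbf x}-\theta_{\mathbf y}).\tag{7}
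$$

Here $g_{\rm BB}>0$, $n_{\mathbf x}\in\mathbb Z$, and $e^{i\theta_{\mathbf x}}$ raises $n_{\mathbf x}$ by one. An impurity on site $\mathbf x$ adds the energy $g_{\rm BI}n_{\mathbf x}$. If $M=\infty$ and $\kappa=g_{\rm BI}/g_{\rm BB}$ is a nonzero integer, then (Sec. S6)

$$
S(t)=e^{-iE_\kappa t}\big\langle e^{-i\kappa\theta_0(t)}e^{i\kappa\theta_0}\big\rangle,\qquad E_\kappa=\kappa\mu-\tfrac12g_{\rm BB}\,\kappa(\kappa-1).\tag{8}
$$

The phase evolves with $H_{\rm B}-\mu N$, where $N$ is the boson number. Equation (8) holds at every temperature and includes all vortices and phase slips.

Define $g_\kappa(\mathbf x)=\langle e^{i\kappa(\theta_0-\theta_{\mathbf x})}\rangle$, and let $\underline g_\kappa(\ell)$ be its minimum as above. For any mass, any $\Delta>0$ with $\Delta\ge2d/M$, and $\ell$ as in Eq. (5),

$$
A_\Delta(E_\kappa)\ \ge\ \frac{\underline g_\kappa(\ell)-Ce^{-a\ell}}{225\,\Delta}.\tag{9}
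$$

In the BKT phase, $g_\kappa$ decays with exponent $\kappa^2\alpha$ [15]. At the ratio $g_{\rm BI}=2g_{\rm BB}$ used in Ref. [9], the peak of a static impurity therefore grows at least as $\Delta^{4\alpha-1}$. This bound diverges precisely when $\alpha<1/4$, that is, for all $T<T_{\rm BKT}$.

Because Eq. (8) is an identity, known results on the bath apply to the impurity. Superfluid hydrodynamics predicts equal temporal and spatial exponents below $T_{\rm BKT}$, and exponential decay above it [16]. Within that theory, the exponent in Eq. (9) is exact. The overlap at $\kappa=1$ then measures $\alpha$, and with it the Nelson-Kosterlitz jump. This last statement relies on Ref. [16], whereas Eqs. (5), (6), (8) and (9) do not.

*Exact results in 3D.* We now turn to the continuum model at the symmetric point. Let $N_0$ be the occupation of the zero-momentum mode, let $n=\langle N\rangle/V$, and set $Z=\langle(N_0+1)/(N+1)\rangle$. In any dimension, and for all $\delta,N_*>0$ (Sec. S7),

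$$
\nu\big([\mu-\delta,\mu+\delta]\big)\ \ge\ Z-{\rm Prob}(N+1<N_*)-\frac{2n\int W-\mu}{N_*\,\delta\,(1-e^{-\beta\delta})}.\tag{10}
$$

Take $L\to\infty$ away from phase coexistence, so that $N/V$ converges in mean to a positive constant. Suppose that $\langle N_0\rangle/\langle N\rangle\to n_c$. Every limiting spectrum then satisfies

$$
\nu(\{\mu\})\ \ge\ n_c .\tag{11}
$$

Thus a strictly undamped line exists at every temperature at which the gas is condensed. Thermal phonons and vortex rings can neither broaden it nor reduce its weight below the condensate fraction. For hard-core bosons at half filling on the cubic lattice, condensation at low $T>0$ is a theorem [17]. There the existence of the undamped line follows with no assumption (Sec. S7).

Equation (10) also applies to the 2D continuum gas. Assume the BKT scaling $Z\gtrsim L^{-\alpha}$ and normal number fluctuations, ${\rm Var}\,N=O(V)$. Take $N_*=\langle N\rangle/2$, and let $\delta$ be a sufficiently large constant times $L^{\alpha/2-1}$. For large $L$, this window contains a weight of at least $Z/2$. The mean spectral density in the window then grows at least as $L^{1-3\alpha/2}$.

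*Conclusions and discussion.* We have shown that a density-coupled impurity can sense quasi-long-range order, which answers the question raised in Ref. [9]. The signature is a spectral singularity controlled by the BKT exponent. In 3D it becomes a delta peak bounded from below by the condensate fraction. These relations are non-perturbative, so they also provide tests for approximate theories of thermal polarons.

The results have three limitations. First, the order of the bath is an input, except in the hard-core 3D example. Second, for the mobile impurity we prove only lower bounds. We expect the exponent in Eq. (6) to be exact, since a magnon should spread more slowly than sound, but we have not proved this. Nor have we proved that this peak is bounded above $T_{\rm BKT}$. Third, away from the symmetric point, Eq. (6) holds only down to $\Delta=\sigma$. The mobile impurities with $g_{\rm BI}=2g_{\rm BB}$ simulated in Ref. [9] are far from both solvable cases, so our results do not conflict with those data.

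It would be interesting to determine how the singularity is rounded at generic couplings. A second direction is to look for it in excitonic insulators with an approximate spin or valley symmetry.

---

# Supplemental Information

## S1. Physical parameters

Take a bath polarized in $|F,F\rangle$ and an impurity in $|F,F-1\rangle$, as in magnon experiments on $^{87}$Rb [18]. Both the boson-boson and the boson-impurity $s$-wave collisions occur in the channel of total spin $2F$. Hence $g_{\rm BI}=g_{\rm BB}$, up to magnetic dipolar corrections. Uniform Zeeman terms only shift the spectrum. As in Ref. [9], the impurity must be injected from a state that does not interact with the bath.

For an estimate, take the 2D parameters of Ref. [9]: $\langle N\rangle=3600$, $g_{\rm BB}n\simeq4.8$ nK and $T\simeq32$ nK. Identify $\int W$ with $g_{\rm BB}$, and choose $\delta=1$ nK (about 21 Hz) and $N_*=0.9\langle N\rangle$. For $\mu\ge0$, the last term of Eq. (10) is then below $0.1$.

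## S2. Variational formula and stability

Let $K=H-\mu N_{\rm tot}$, where $N_{\rm tot}$ counts the bosons and the impurity. We regard operators as vectors, with inner product $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$. The map $\mathcal LX=KX-XK$ is self-adjoint.

With $\Phi=\Psi^\dagger_{\mathbf q=0}\,\rho^{1/2}$, we have $S(t)=e^{-i\mu t}\langle\Phi,e^{-i\mathcal Lt}\Phi\rangle$. Therefore

$$
\frac\Delta2A_\Delta(\mu)=\Big\langle\Phi,\frac1{1+\mathcal L^2/\Delta^2}\,\Phi\Big\rangle=\sup_{\Xi}\frac{|\langle\Phi,\Xi\rangle|^2}{\|\Xi\|^2+\|\mathcal L\Xi\|^2/\Delta^2}.\tag{S1}
$$

The last equality is the Cauchy-Schwarz inequality, saturated by $\Xi=(1+\mathcal L^2/\Delta^2)^{-1}\Phi$. For $A_\Delta(\omega)$, replace $\mathcal L$ by $\mathcal L+\mu-\omega$.

Now add to $H$ a term $U$ that acts only when the impurity is present, with $\|U\|\le\Delta$. Then $\mathcal L\Xi$ becomes $\mathcal L\Xi+U\Xi$, and

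$$
\|\Xi\|^2+\frac{\|\mathcal L\Xi+U\Xi\|^2}{\Delta^2}\le3\Big(\|\Xi\|^2+\frac{\|\mathcal L\Xi\|^2}{\Delta^2}\Big).
$$

By Eq. (S1), such a term lowers $A_\Delta(\omega)$ by at most a factor of 3.

The lattice Laplacian has norm at most $4d$, and at most $n_{\max}-1$ bosons share the impurity's site. The deviation from the symmetric point therefore has $\|U\|\le\sigma$. In the phase-only model, the kinetic energy of the impurity has norm at most $2d/M$. It thus suffices to prove Eqs. (5) and (9) at $\sigma=0$ and $M=\infty$, respectively, with 75 in place of 225.

## S3. From the bath spectrum to the impurity spectrum

Let $B_{\mathbf x}=\psi_{\mathbf x}$ in the lattice model, and $B_{\mathbf x}=e^{-i\kappa\theta_{\mathbf x}}$ in the phase-only model. Both operators are bounded. Define

$$
\varphi_{\mathbf x}=B^\dagger_{\mathbf x}\rho^{1/2},\qquad\varphi_{\mathbf k}=V^{-1/2}\sum_{\mathbf x}e^{i\mathbf k\cdot\mathbf x}\varphi_{\mathbf x},\qquad \mathbf k\in(-\pi,\pi]^d .
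$$

By translation invariance, $f(\mathcal L)\varphi_{\mathbf k}$ is orthogonal to $\varphi_{\mathbf k'}$ for every function $f$ and all $\mathbf k\ne\mathbf k'$. We introduce the positive measure $\lambda$ by

$$
\int f(\mathbf k,\omega)\,d\lambda=\frac1V\sum_{\mathbf k}\langle\varphi_{\mathbf k},f(\mathbf k,\mathcal L)\varphi_{\mathbf k}\rangle .
$$

With time evolution generated by $K$, the bath correlator is

$$
G(\mathbf x,t)\equiv\langle B_{\mathbf x}(t)B_0^\dagger\rangle=\int e^{i\mathbf k\cdot\mathbf x-i\omega t}\,d\lambda .\tag{S2}
$$

We claim that, in the lattice model at the symmetric point,

$$
\frac\Delta2A_\Delta(\mu)\ge\frac1{n_{\max}}\int F\,d\lambda,\qquad F(\mathbf k,\omega)=\Big[1+\frac{2(\omega^2+d\,k^2/m^2)}{\Delta^2}\Big]^{-1}.\tag{S3}
$$

To prove it, let $s_{\mathbf x}=\Psi^\dagger_{\mathbf x}\psi_{\mathbf x}$ convert a boson into the impurity. This operator conserves the total occupation of every site, so it commutes with the occupancy constraint. In Eq. (S1) we choose

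$$
\Xi=V^{-1/2}\sum_{\mathbf x}s_{\mathbf x}\chi_{\mathbf x},\qquad\chi_{\mathbf x}=V^{-1/2}\sum_{\mathbf k}e^{-i\mathbf k\cdot\mathbf x}F(\mathbf k,\mathcal L)\varphi_{\mathbf k}.
$$

The vectors $\chi_{\mathbf x}$ contain no impurity. On impurity-free states,

$$
s^\dagger_{\mathbf x}\Psi^\dagger_{\mathbf y}=\delta_{\mathbf{xy}}\psi^\dagger_{\mathbf x},\qquad s^\dagger_{\mathbf x}s_{\mathbf y}=\delta_{\mathbf{xy}}n_{\mathbf x}.
$$

It follows that

$$
\langle\Phi,\Xi\rangle=\frac1V\sum_{\mathbf x}\langle\varphi_{\mathbf x},\chi_{\mathbf x}\rangle=\int F\,d\lambda,\qquad
\|\Xi\|^2=\frac1V\sum_{\mathbf x}\langle\chi_{\mathbf x},n_{\mathbf x}\chi_{\mathbf x}\rangle\le n_{\max}\int F^2d\lambda .\tag{S4}
$$

Next, write $\mathcal L\Xi=\Xi_1+\Xi_2$, with

$$
\Xi_1=V^{-1/2}\sum_{\mathbf x}s_{\mathbf x}\mathcal L\chi_{\mathbf x},\qquad\Xi_2=V^{-1/2}\sum_{\mathbf x}[K,s_{\mathbf x}]\chi_{\mathbf x}.
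$$

As in Eq. (S4), $\|\Xi_1\|^2\le n_{\max}\int\omega^2F^2d\lambda$.

At the symmetric point, the on-site terms of $K$ depend only on the total occupations, and so commute with $s_{\mathbf x}$. The hopping gives

$$
[K,s_{\mathbf x}]=\frac1{2m}\sum_{\mathbf e}\big(\Psi^\dagger_{\mathbf x}\psi_{\mathbf x+\mathbf e}-\Psi^\dagger_{\mathbf x+\mathbf e}\psi_{\mathbf x}\big),
$$

where $\mathbf e$ runs over the $2d$ unit vectors. Summing by parts,

$$
\Xi_2=\frac{1}{2m\sqrt V}\sum_{\mathbf x,\mathbf e}\Psi^\dagger_{\mathbf x}\psi_{\mathbf x+\mathbf e}\,(\chi_{\mathbf x}-\chi_{\mathbf x+\mathbf e}).
$$

Terms with different $\mathbf x$ are orthogonal, because the impurity sits on different sites. On impurity-free states, $\Psi^\dagger_{\mathbf x}\psi_{\mathbf x+\mathbf e}$ has norm at most $\sqrt{n_{\max}}$. Applying Cauchy-Schwarz to the sum over $\mathbf e$ gives

$$
\|\Xi_2\|^2\le\frac{2d\,n_{\max}}{4m^2}\int\sum_{\mathbf e}|1-e^{i\mathbf k\cdot\mathbf e}|^2F^2d\lambda\le\frac{d\,n_{\max}}{m^2}\int k^2F^2d\lambda .
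$$

Since $\|\mathcal L\Xi\|^2\le2\|\Xi_1\|^2+2\|\Xi_2\|^2$, the denominator in Eq. (S1) is at most $n_{\max}\int F\,d\lambda$. The numerator is $(\int F\,d\lambda)^2$. This proves Eq. (S3).

## S4. Coherence outside the light cone

We use the Lieb-Robinson bound in the following form [19]. For bounded nearest-neighbor couplings and arbitrary self-adjoint on-site terms, there are $C_0,a_0,v>0$, independent of $L$, such that

$$
\|[B_{\mathbf x}(t),B_0^\dagger]\|\le C_0\,e^{-a_0(|\mathbf x|-v|t|)},\qquad\mathbf x\ne0 .\tag{S5}
$$

This covers the lattice model and the phase-only model. Increasing $v$ preserves the bound, and in the lattice model we take $v\ge d/m$.

We show that there are $C,a>0$, independent of $L$, such that

$$
|G(\mathbf x,t)-G(\mathbf x,0)|\le Ce^{-a|\mathbf x|}\qquad\text{for }|t|\le|\mathbf x|/4v .\tag{S6}
$$

Fix $\mathbf x\neq0$. Write $G(\mathbf x,t)=\int e^{-i\omega t}\lambda_{\mathbf x}(d\omega)$, and set $Q(t)=\langle[B_{\mathbf x}(t),B_0^\dagger]\rangle$, so that $Q(0)=0$. The Lehmann representation gives

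$$
Q(t)=\int e^{-i\omega t}(1-e^{-\beta\omega})\,\lambda_{\mathbf x}(d\omega).
$$

For $\omega\neq0$, we have the integral representation

$$
\frac1{1-e^{-\beta\omega}}=\frac12+\frac1{\beta\omega}+\frac2\beta\int_0^\infty\frac{\sin\omega s}{e^{2\pi s/\beta}-1}\,ds .
$$

Multiply it by $(e^{-i\omega t}-1)(1-e^{-\beta\omega})$ and integrate against $\lambda_{\mathbf x}$. The point $\omega=0$ contributes to neither side, and we obtain

$$
G(\mathbf x,t)-G(\mathbf x,0)=\frac{Q(t)}2-\frac i\beta\int_0^tQ(s)\,ds+R(t)-R(0),\tag{S7}
$$

where

$$
R(t)=\frac1{i\beta}\int_0^\infty\frac{Q(t-s)-Q(t+s)}{e^{2\pi s/\beta}-1}\,ds .
$$

We also need a bound $|\dot Q|\le C_1$ that is uniform in $L$. In the lattice model it holds because $[K,B_{\mathbf x}]$ is bounded.

In the phase-only model, $[K,B_{\mathbf x}]$ is $B_{\mathbf x}$ times a linear function of $n_{\mathbf x}$. By Cauchy-Schwarz it suffices to bound $\langle n_{\mathbf x}^2\rangle$. The Josephson term has norm $O(V)$, so the partition function obeys $\ln\mathcal Z(\beta)=O(V)$ at each $\beta$. Convexity gives

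$$
\langle K\rangle\le\frac2\beta\big[\ln\mathcal Z(\beta/2)-\ln\mathcal Z(\beta)\big]=O(V).
$$

Translation invariance then gives $\langle n_{\mathbf x}^2\rangle=O(1)$.

Now set $t_0=|\mathbf x|/4v$ and $\epsilon=C_0e^{-a_0|\mathbf x|/2}$. By Eq. (S5), $|Q|\le\epsilon$ on $[-2t_0,2t_0]$. For $|t|\le t_0$, the first two terms of Eq. (S7) are together at most $\epsilon(1/2+t_0/\beta)$.

In $R(t)$, the numerator for $s\le t_0$ is at most $\min(2\epsilon,2C_1s)\le2\sqrt{\epsilon C_1s}$. This part of the integral is therefore $O(\sqrt\epsilon)$. For $s>t_0$ the numerator is at most $2C_1s$, so that part is $O(e^{-\pi t_0/\beta})$. All contributions are exponentially small in $|\mathbf x|$, which proves Eq. (S6).

## S5. Spectral weight from spatial coherence

We average Eq. (S2) over a space-time region that lies outside the light cone.

Let $p(\mathbf x)$ be the probability distribution of $2\ell\,\mathbf e_1+\mathbf y-\mathbf y'$, where $\mathbf y$ and $\mathbf y'$ are independent and uniform on $\{0,\dots,\ell-1\}^d$. It is supported in $\ell<|\mathbf x|<3\ell$. Since $L>6\ell$, these are also the distances on the torus.

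Let $h(t)=\tau^{-1}\max(0,1-|t|/\tau)$, with $\tau=\ell/4v$. For $\ell\ge v/\Delta$, the Fourier transforms of $p$ and $h$ obey

$$
|\hat p(\mathbf k)|=\prod_{i=1}^d\frac{\sin^2(\ell k_i/2)}{\ell^2\sin^2(k_i/2)}\le\min\Big(1,\frac{\pi^2d\,\Delta^2}{v^2k^2}\Big),
$$

$$
0\le\hat h(\omega)=\frac{\sin^2(\omega\tau/2)}{(\omega\tau/2)^2}\le\min\Big(1,\frac{64\Delta^2}{\omega^2}\Big).
$$

For $\mathbf x\ne0$, the correlator $G(\mathbf x,0)$ equals $g_1(\mathbf x)$ or $g_\kappa(\mathbf x)$, depending on the model. It is real because $K$ is real in the occupation basis. Denote its minimum over the shell by $\underline g(\ell)$. Equations (S6) and (S2) give

$$
\underline g(\ell)-Ce^{-a\ell}\le{\rm Re}\sum_{\mathbf x}p(\mathbf x)\int dt\,h(t)\,G(\mathbf x,t)\le\int|\hat p|\,\hat h\,d\lambda .\tag{S8}
$$

In the lattice model, $v\ge d/m$ implies

$$
|\hat p|\,\hat h/F\le1+128+2\pi^2<150 .
$$

Combining Eqs. (S3) and (S8), we find at the symmetric point

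$$
A_\Delta(\mu)\ge\frac{\underline g_1(\ell)-Ce^{-a\ell}}{75\,n_{\max}\Delta}.
$$

Together with the factor of 3 from Sec. S2, this proves Eq. (5).

## S6. Heavy impurity

For $M=\infty$, the impurity position is conserved. By translation invariance,

$$
S(t)=\big\langle e^{iK_{\rm B}t}\,e^{-i(K_{\rm B}+g_{\rm BI}n_0)t}\big\rangle,\qquad K_{\rm B}=H_{\rm B}-\mu N .
$$

For integer $\kappa$, the operator $B_0=e^{-i\kappa\theta_0}$ is unitary. It commutes with the Josephson term and satisfies $B_0n_0B_0^\dagger=n_0+\kappa$. Hence

$$
B_0K_{\rm B}B_0^\dagger=K_{\rm B}+\kappa g_{\rm BB}\,n_0-E_\kappa .
$$

When $g_{\rm BI}=\kappa g_{\rm BB}$, this gives $S(t)=e^{-iE_\kappa t}G(0,t)$, which is Eq. (8).

It follows that

$$
\frac\Delta2A_\Delta(E_\kappa)=\int\frac{d\lambda}{1+\omega^2/\Delta^2}\ge\frac1{65}\int|\hat p|\,\hat h\,d\lambda .
$$

Equation (S8) and Sec. S2 now yield Eq. (9).

## S7. Continuum gas and the undamped line

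At the symmetric point, the Hamiltonian of $N$ bosons and the impurity is invariant under all permutations of the $N+1$ coordinates. It therefore commutes with the projector $\Pi$ onto totally symmetric wavefunctions. On the range of $\Pi$, it is the Hamiltonian of $N+1$ bath bosons.

Let $b=\psi_{\mathbf q=0}$, and let $|i\rangle$ be an $N$-boson eigenstate. The injected state is $|i\rangle\otimes|\mathbf q=0\rangle$. Its symmetric part is $b^\dagger|i\rangle/\sqrt{N+1}$. The ranges of $\Pi$ and $1-\Pi$ contribute separate positive measures to $\nu$, so

$$
\nu\ \ge\ \nu_s\equiv\sum_N\frac{\nu_N}{N+1},\qquad\nu_N=\sum_{i:\,N_i=N}\ \sum_j\rho_{ii}\,|\langle j|b^\dagger|i\rangle|^2\,\delta_{E_j-E_i}.\tag{S9}
$$

Here $\delta_E$ is a unit mass at energy $E$. The total mass of $\nu_s$ is $Z$. Its $N$th term has mass at most ${\rm Prob}(N)$, because $N_0\le N$.

Let $\nu_b=\sum_N\nu_N$. Detailed balance gives the sum rule

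$$
\int(\omega-\mu)\big(1-e^{-\beta(\omega-\mu)}\big)\,\nu_b(d\omega)=\langle[b,[K,b^\dagger]]\rangle\equiv D .\tag{S10}
$$

Evaluating the double commutator, with $N_{\mathbf k}$ the mode occupations,

$$
D=n\hat W(0)+\frac1V\sum_{\mathbf k}\hat W(\mathbf k)\langle N_{\mathbf k}\rangle-\mu\ \le\ 2n\int W-\mu .
$$

The integrand in Eq. (S10) is non-negative, and it is at least $\delta(1-e^{-\beta\delta})$ when $|\omega-\mu|>\delta$. Hence

$$
\nu_b(|\omega-\mu|>\delta)\le\frac D{\delta(1-e^{-\beta\delta})}.\tag{S11}
$$

Split the sum in Eq. (S9) at $N+1=N_*$. The mass of $\nu_s$ outside $[\mu-\delta,\mu+\delta]$ is then at most

$$
{\rm Prob}(N+1<N_*)+\frac{\nu_b(|\omega-\mu|>\delta)}{N_*}.
$$

Together with Eq. (S11), this proves Eq. (10).

For Eq. (11), take $N_*=nV/2$. At fixed $\delta$, both subtracted terms in Eq. (10) vanish as $L\to\infty$. Moreover $Z\to n_c$, because

$$
\Big|\frac{N_0+1}{N+1}-\frac{N_0+1}{nV}\Big|\le\Big|1-\frac{N+1}{nV}\Big|,
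$$

and the right side tends to zero in mean. The mass of a compact interval cannot decrease in a weak limit. Every limiting measure therefore gives weight at least $n_c$ to $[\mu-\delta,\mu+\delta]$. Letting $\delta\to0$ proves Eq. (11).

Finally, consider the lattice model with $n_{\max}=1$, $M=m$ and $d=3$, at half filling. The bath is the spin-1/2 XY model. Reference [17] proves that, at sufficiently low $T>0$ and along even $L$,

$$
z\equiv\liminf_{L\to\infty}\frac{\langle N_0\rangle}V>0 .
$$

The $\mathbf k=0$ part of $\lambda$ is $\nu_b/V$, shifted by $\mu$. At half filling its mass is $\langle N_0\rangle/V$. Equations (S10) and (S11) still hold, and $D=O(1)$ because only $O(V)$ pairs of sites contribute to the double commutator. This part of $\lambda$ therefore concentrates at $\omega=0$ as $L\to\infty$.

Equation (S3) now gives $\liminf_{L\to\infty}\frac\Delta2A_\Delta(\mu)\ge z$ for every $\Delta>0$. By Eq. (3), letting $\Delta\to0$ shows that every limiting spectrum has $\nu(\{\mu\})\ge z>0$.
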